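\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{corollary}[theorem]{\sc Corollary}

\begin{document}

\keywords{Fixed-point-free automorphisms, Profinite groups, Nilpotent length, Lie algebras}
\subjclass[2020]{20D45, 20D15, 20E18, 20F40}

\title[Fixed points and nilpotent series]{Fixed-point-free groups of automorphisms and nilpotent series of bounded class}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A finite soluble group $G$ admitting a fixed-point-free elementary abelian group of automorphisms of order $q^n$ has Fitting height at most $n$. Shumyatsky asked (Kourovka Notebook, Problem 17.127) whether $G$ has a normal series of $n$-bounded length whose factors are nilpotent of class bounded in terms of $q$, $n$ and the derived length of $G$. We show that the answer is negative already for $n=2$. The same failure occurs for every abelian operator group of composite order and sufficiently large exponent. As a consequence, soluble pro-$p$ groups with a fixed-point-free group of automorphisms of order $q^2$ can have arbitrarily large nilpotent length as $q$ grows. We also show that the bound on the nilpotency class asked for in Problem 11.125 does not exist for any odd $q$.
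\end{abstract}

\maketitle

\section{Introduction}

A group $A$ of automorphisms of a group $G$ is called fixed-point-free if $C_G(A)=1$. For a finite soluble group this condition restricts the Fitting height. The basic result for abelian $A$ was obtained by Shult \cite{shult} under some restrictions on the primes involved, which were removed by Berger \cite{berger}.

\begin{theorem}\label{sb} Let $A$ be an abelian group whose order is a product of $n$ primes, not necessarily distinct. If $A$ acts coprimely and fixed-point-freely on a finite soluble group $G$, then $G$ has a normal series of length at most $n$ with nilpotent factors.
\end{theorem}

Such a theorem says nothing about $p$-groups, and for a profinite group it yields only pronilpotent factors. One therefore wants to bound the nilpotency classes of the factors as well. This was done by Higman \cite{higman} for $A$ of prime order and by Kov\'acs \cite{kovacs} for $A$ cyclic of order four. Ward's theorem \cite{ward} on operator groups of order $q^3$ with nilpotent centralizers has had a similar history. Shumyatsky \cite{s2001} supplied a bound for the class, and Acciarri and Shumyatsky \cite{as} proved a profinite version with locally nilpotent centralizers.

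When $A$ is not cyclic, a bound for the classes in Theorem \ref{sb} has to involve the derived length of $G$. For example, if $p$ is odd, the four-group acts fixed-point-freely on the first congruence subgroup of $SL_2(\mathbb Z_p)$, which is not soluble. Once the derived length is allowed as a parameter, the following result holds (see \cite{s1988,ss}).

\begin{theorem}\label{two} Let $G$ be a finite group of derived length $d$ with a fixed-point-free elementary abelian group of automorphisms of order $2^n$. Then $G$ has a normal series of length at most $n$ whose factors are nilpotent of $(n,d)$-bounded class.
\end{theorem}

Shumyatsky posed two problems in the Kourovka Notebook \cite{kn} about extending this to an arbitrary prime $q$. Let $A$ be an elementary abelian group of order $q^n$ acting fixed-point-freely on a finite soluble group $G$ of derived length $d$, and put $A^\#=A\setminus\{1\}$. Problem 17.127 asks whether $G$ has a normal series of $n$-bounded length with nilpotent factors of $(q,n,d)$-bounded class. Problem 11.125 asks whether $\bigcap_{a\in A^\#}[G,a]$ is nilpotent and, if so, whether its class is $(q,n,d)$-bounded. Such a bound would answer the former problem by induction on $n$.

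Our main result shows that there is no extension of this kind, either for elementary abelian or for cyclic operator groups.

\begin{theorem}\label{main} For every prime $p$ and every positive integer $k$ there is a number $m=m(p,k)$ with the following property. Let $A$ be a finite abelian $p'$-group with a subgroup $B$ of prime index whose exponent is greater than $m$. Then for every $c\geq1$ there is a finite $p$-group $G$, on which $A$ acts faithfully, such that
\begin{enumerate}
\item $C_G(A)=1$ and $C_G(B)$ is abelian;
\item $G$ has derived length at most $2k$ and exponent dividing $p^{2k}$, and it has a normal series of length $k+1$ with factors of class at most two;
\item $G$ has no normal series of length $k$ whose factors are nilpotent of class at most $c$.
\end{enumerate}
\end{theorem}

The hypothesis holds for both groups of order $q^2$ when $q>m$ is a prime different from $p$. Since $k$ is arbitrary and $c$ is independent of $k$ and $q$, Problem 17.127 has a negative answer for $n=2$. More generally, the hypothesis holds for every abelian $p'$-group of composite order and exponent greater than $m^2$. Thus, among abelian $p'$-groups of large exponent, only those of prime order behave as in Higman's theorem.

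The number $m$ is explicit. For instance, $m(2,2)=3$ and $m(2,3)=25$. So $C_5\times C_5$ acts fixed-point-freely on $2$-groups of derived length at most four that are not extensions of a group of bounded class by a group of bounded class.

For profinite groups we obtain the following. By the nilpotent length of a group we mean the least length of a normal series with nilpotent factors.

\begin{corollary}\label{pro} Let $p$ and $q$ be distinct primes with $q>m(p,k)$, and let $A$ be elementary abelian of order $q^2$. Then $A$ acts fixed-point-freely on a soluble pro-$p$ group $G$ of finite exponent and of nilpotent length exactly $k+1$. The centralizer $C_G(a)$ is nilpotent for every $a\in A^\#$.
\end{corollary}

The bound in Problem 11.125 fails for every odd prime.

\begin{theorem}\label{int} Let $q$ be an odd prime and $A$ an elementary abelian group of order $q^2$. For every $c\geq1$ there is a finite $2$-group $G$ of derived length at most three on which $A$ acts faithfully and fixed-point-freely, and in which $\bigcap_{a\in A^\#}[G,a]$ has nilpotency class greater than $c$.
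\end{theorem}

The groups come from Lie algebras of characteristic $p$, through the familiar device of adjoining commuting variables with square zero. The Lie algebras are towers of Heisenberg algebras, each acting on a truncated polynomial ring. A single such step is the classical counterexample to Lie's theorem in characteristic $p$ (see \cite[Chapter II]{jacobson}), and it resembles the exceptional case of the Hall--Higman theorem \cite{hh}. Analogous towers of extraspecial groups were studied by Glasby and Howlett \cite{gh}. The difficulty here is that the centres of the Heisenberg algebras would normally contain fixed points. We remove these by subtracting from the natural pairing a conjugate of it (Lemma \ref{step}). This merely doubles the number of variables, so the size of the tower does not depend on $|A|$.

We do not decide whether the length of the series in Problem 17.127 can be bounded in terms of $|A|$, nor whether that problem has a positive answer for $p$-groups with $p$ large compared with $q$. We also do not address the first, qualitative, question of Problem 11.125.

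\section{Preparatory work}

Commutators in groups and Lie algebras are left-normed, and $[x,y]=x^{-1}y^{-1}xy$ in a group. Throughout, $F$ is a finite field of characteristic $p$, and all Lie algebras are over $F$.

We begin with the passage from Lie algebras to groups. The construction is folklore, but we include the details.

\begin{lemma}\label{group} Let $M$ be a finite-dimensional Lie algebra and $N$ a positive integer. List the non-empty subsets of $\{1,\dots,N\}$ as $S_1,\dots,S_l$ in order of non-decreasing size. There exist a finite $p$-group $G=G_N(M)$ and maps $e_S\colon M\to G$, one for each subset $S$ in the list, with the following properties.
\begin{enumerate}
\item $e_S(x)e_S(y)=e_S(x+y)$, and
$$[e_S(x),e_T(y)]=\begin{cases}e_{S\cup T}([x,y])&\text{if }S\cap T=\emptyset,\\ 1&\text{otherwise.}\end{cases}$$
\item Every element of $G$ has a unique expression $e_{S_1}(x_1)\cdots e_{S_l}(x_l)$ with $x_i\in M$.
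\item Every automorphism $a$ of $M$ induces an automorphism of $G$ such that $e_S(x)^a=e_S(x^a)$.
\end{enumerate}
\end{lemma}

\begin{proof} Let $\mathcal U\supseteq M$ be the universal enveloping algebra of $M$. Put $E=F[\varepsilon_1,\dots,\varepsilon_N]/(\varepsilon_1^2,\dots,\varepsilon_N^2)$ and $\varepsilon_S=\prod_{i\in S}\varepsilon_i$. Define
$$e_S(x)=1+x\otimes\varepsilon_S\in\mathcal U\otimes E.$$
The first formula in (1) follows from $\varepsilon_S^2=0$, and it shows that $e_S(x)$ is a unit. If $u=x\otimes\varepsilon_S$ and $v=y\otimes\varepsilon_T$, then any product involving $u$ twice or $v$ twice is zero. Hence
$$(1-u)(1-v)(1+u)(1+v)=1+uv-vu,$$
which is the second formula.

Let $G_j$ be the group generated by all $e_{S_i}(x)$ with $i\geq j$, and set $G=G_1$ and $G_{l+1}=1$. If $S$ and $T$ are disjoint, then $S\cup T$ comes later in the list than both. So by (1) each $G_j$ is normal in $G$, and $G_j=e_{S_j}(M)G_{j+1}$. This gives the existence of the expression in (2). The coefficient of $\varepsilon_{S_j}$ in any $g\in G_{j+1}$ is zero, and therefore the coefficient of $\varepsilon_{S_j}$ in $e_{S_j}(x)g$ is $x$. This gives uniqueness. In particular, $|G|=|M|^l$ is a power of $p$.

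Finally, an automorphism of $M$ extends to $\mathcal U$, and then to $\mathcal U\otimes E$ acting trivially on $E$. This gives (3).
\end{proof}

For an ideal $I$ of $M$, let $G(I)$ denote the subgroup of $G_N(M)$ generated by all $e_S(x)$ with $x\in I$. By a multilinear commutator we mean a word obtained from distinct variables by taking brackets. It can be evaluated both in groups and in Lie algebras.

\begin{lemma}\label{transfer} Let $G=G_N(M)$.
\begin{enumerate}
\item If $I$ and $J$ are ideals of $M$, then $G(I)$ is normal in $G$ and $[G(I),G(J)]\leq G([I,J])$.
\item If $M$ has derived length at most $d$, then so has $G$, and the exponent of $G$ divides $p^d$.
\item Let $D$ be a group of automorphisms of $M$. If $C_M(D)=0$, then $C_G(D)=1$. If $C_M(D)$ is abelian, then so is $C_G(D)$.
\item If a multilinear commutator $\theta$ in $N$ variables has a non-zero value in $M$, then it has a non-trivial value in $G$.
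\end{enumerate}
\end{lemma}

\begin{proof} Part (1) follows by applying Lemma \ref{group}(1) to generators. The quotient $G(I)/G([I,I])$ is generated by commuting elements of order dividing $p$, which gives (2).

By Lemma \ref{group}(2),(3), the element $e_{S_1}(x_1)\cdots e_{S_l}(x_l)$ is fixed by $D$ exactly when every $x_i$ is. Together with Lemma \ref{group}(1) this gives (3). For (4), note that
$$\theta\big(e_{\{1\}}(x_1),\dots,e_{\{N\}}(x_N)\big)=e_{\{1,\dots,N\}}\big(\theta(x_1,\dots,x_N)\big).\qedhere$$
\end{proof}

We now turn to the Lie algebras. Fix a prime $r\neq p$, and suppose that $F$ contains a primitive $r$th root of unity $\zeta$. The word \emph{graded} will mean graded by $\mathbb Z\times\mathbb Z$. A homogeneous element of bidegree $(i,j)$ is said to have \emph{weight} $i$ and \emph{degree} $j$. All actions of graded Lie algebras on graded spaces are written on the left and respect the gradings.

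On any graded space, let $\sigma$ be the $F$-linear map that multiplies the elements of degree $j$ by $\zeta^j$. It commutes with all graded bilinear operations. In particular, $\sigma$ is an automorphism of every graded Lie algebra $L$, and $\sigma(xu)=\sigma(x)\sigma(u)$ whenever $x\in L$ and $u$ lies in a graded $L$-module.

Let $R=F[t]$, where $t$ has weight $0$ and degree $1$. Put
$$Z=(1-\sigma)R=\operatorname{span}_F\{t^j: j\geq0,\ r\nmid j\}.$$
A graded $R$-module $U$ is said to be of \emph{type} $(\rho,m)$ if it has an $R$-basis of $\rho$ homogeneous elements, all of degree $0$ and with weights in $\{1,\dots,m\}$. The dual module $U^*=\operatorname{Hom}_R(U,R)$ is then graded, and the dual basis has degree $0$ and weights in $\{-1,\dots,-m\}$. The pairing $\langle f,u\rangle=f(u)$ is graded, so that
$$\langle\sigma f,\sigma u\rangle=\sigma\langle f,u\rangle.$$

Given such a module, we make the graded space
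$$H(U)=U\oplus U^*\oplus Z$$
into a Lie algebra of class two. The subspace $Z$ is central, $U$ and $U^*$ are abelian, and
$$[f,u]=-[u,f]=\langle f,u\rangle-\sigma\langle f,u\rangle\qquad(f\in U^*,\ u\in U).$$
This bracket is graded and $F$-bilinear, but not $R$-bilinear. Its values have no components of degree divisible by $r$.

Suppose that a graded Lie algebra $L$ acts on $U$ by $R$-linear maps. Let $L$ act trivially on $Z$, and on $U^*$ by the rule $\langle xf,u\rangle=-\langle f,xu\rangle$. Then $[xf,u]+[f,xu]=0$ for all $x\in L$. So $L$ acts on $H(U)$ by derivations, and we can form the graded Lie algebra $L\ltimes H(U)$. The next lemma allows this operation to be repeated.

\begin{lemma}\label{step} Let $L$ be a graded Lie algebra acting by $R$-linear maps on a module $U$ of type $(\rho,m)$. Then $L\ltimes H(U)$ acts by $R$-linear maps on a module of type
$$\big(p^{2\rho},\ 2(p-1)\rho m+1\big),$$
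in such a way that every $z\in Z$ acts as multiplication by $z$.
\end{lemma}

\begin{proof} Let $W=U\oplus U$, with $L$ acting by
$$x(u_1,u_2)=(xu_1,\sigma(x)u_2).$$
Since $\sigma$ is an automorphism of $L$ preserving the grading, this is a graded action by $R$-linear maps. The dual action on $W^*=U^*\oplus U^*$ is given by the same formula. For $u\in U$ and $f\in U^*$ put
$$\hat u=(u,\sigma u)\in W,\qquad \hat f=(f,-\sigma f)\in W^*.$$
The maps $u\mapsto\hat u$ and $f\mapsto\hat f$ are $F$-linear and preserve the grading. They commute with the action of $L$, because $\sigma(xu)=\sigma(x)\sigma(u)$ and $\sigma(xf)=\sigma(x)\sigma(f)$. Moreover,
$$\langle\hat f,\hat u\rangle=\langle f,u\rangle-\langle\sigma f,\sigma u\rangle=[f,u].\eqno(*)$$

Choose a homogeneous $R$-basis $w_1,\dots,w_{2\rho}$ of $W$, of degree $0$ and with weights in $\{1,\dots,m\}$. Let
$$P=R[w_1,\dots,w_{2\rho}]/(w_1^p,\dots,w_{2\rho}^p),$$
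and identify $W$ with the module of linear forms in $P$. As the characteristic is $p$, every $R$-linear derivation of the polynomial ring annihilates each $w_i^p$, and so induces a derivation of $P$. We can therefore define three families of $R$-linear operators on $P$:
\begin{itemize}
\item for $w\in W$, the multiplication $\mu_w$ by $w$;
\item for $\varphi\in W^*$, the derivation $\partial_\varphi$ with $\partial_\varphi(w)=\langle\varphi,w\rangle$ for $w\in W$;
\item for $x\in L$, the derivation $\delta_x$ with $\delta_x(w)=xw$ for $w\in W$.
\end{itemize}
They satisfy
\begin{gather*}
[\mu_w,\mu_{w'}]=0,\qquad [\partial_\varphi,\mu_w]=\langle\varphi,w\rangle,\qquad [\delta_x,\mu_w]=\mu_{xw},\\
[\partial_\varphi,\partial_{\varphi'}]=0,\qquad [\delta_x,\partial_\varphi]=\partial_{x\varphi},\qquad [\delta_x,\delta_{x'}]=\delta_{[x,x']},
\end{gather*}
where an element of $R$ stands for multiplication by that element. The first line follows from the commutativity of $P$ and the Leibniz rule. In the second line both sides of each equation are derivations, and they agree on $W$. All these operators commute with multiplication by elements of $R$. In view of $(*)$, the assignment
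$$x\mapsto\delta_x,\qquad u\mapsto\mu_{\hat u},\qquad f\mapsto\partial_{\hat f},\qquad z\mapsto z$$
is a graded action of $L\ltimes H(U)$ on $P$.

The $p^{2\rho}$ monomials in the $w_i$ with all exponents less than $p$ form an $R$-basis of $P$. They have degree $0$, and their weights lie between $0$ and $2(p-1)\rho m$. Increasing all weights in $P$ by $1$ gives a module of the required type.
\end{proof}

Define numbers $\rho_i$ and $m_i$ by
$$\rho_1=m_1=1,\qquad \rho_{i+1}=p^{2\rho_i},\qquad m_{i+1}=2(p-1)\rho_im_i+1,$$
and put $m(p,k)=m_k$. These numbers do not depend on $r$ or $F$. For $c\geq1$, define multilinear commutators $\theta_{c,i}$ in $(c+1)^i$ variables as follows. The word $\theta_{c,0}$ is a single variable, and $\theta_{c,i+1}$ is the left-normed commutator of $c+1$ copies of $\theta_{c,i}$ written in disjoint sets of variables.

\begin{proposition}\label{tower} For every $k\geq1$ there is a graded Lie algebra $L$ with the following properties.
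\begin{enumerate}
\item All degrees occurring in $L$ are non-negative, and the elements of each fixed degree form a finite-dimensional space.
\item All weights occurring in $L$ have absolute value at most $m(p,k)$. The elements of weight $0$ form an abelian subalgebra in which no degree divisible by $r$ occurs.
\item $L$ has derived length at most $2k$, and it has a series of ideals of length $k+1$ with factors of class at most two.
\item For every $c\geq1$ the commutator $\theta_{c,k}$ has a non-zero value in $L$.
\end{enumerate}
\end{proposition}

\begin{proof} Let $L_0=Z_0$ be the one-dimensional Lie algebra $Ft$, graded as a subspace of $R$. It acts by multiplication on a module $U_1$ of type $(1,1)$.

Suppose that $L_{i-1}$ has been defined and acts by $R$-linear maps on a module $U_i$ of type $(\rho_i,m_i)$. Put $L_i=L_{i-1}\ltimes H(U_i)$, and write $Z_i$ for the copy of $Z$ in $H(U_i)$. Let $U_{i+1}$ be the $L_i$-module of type $(\rho_{i+1},m_{i+1})$ given by Lemma \ref{step}. Finally, regard $U_k$ as an abelian Lie algebra and set
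$$L=L_{k-1}\ltimes U_k=Z_0\oplus\bigoplus_{i=1}^{k-1}\big(U_i\oplus U_i^*\oplus Z_i\big)\oplus U_k.$$

Property (1) is clear from this decomposition. The weights in $U_i$ and $U_i^*$ are non-zero and have absolute value at most $m_i\leq m_k$. Hence the elements of weight $0$ form the space $Z_0\oplus\dots\oplus Z_{k-1}$, in which no degree divisible by $r$ occurs. This space is abelian, since $Z_i$ is central in $L_i$. This proves (2). The semidirect decompositions give a series of ideals with factors
$$Z_0,\ H(U_1),\ \dots,\ H(U_{k-1}),\ U_k.$$
The first and last factors are abelian and the others have class two, which proves (3).

To prove (4), fix $c$ and put $L^{[0]}=L$ and $L^{[i+1]}=\gamma_{c+1}(L^{[i]})$. Each $L^{[i]}$ is a subalgebra, and it is spanned by the values of $\theta_{c,i}$. By construction, if $z\in Z_{j-1}$, then
$$[z,u]=zu\quad(u\in U_j),\qquad [z,f]=-zf\quad(f\in U_j^*),\eqno(**)$$
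where the products on the right are those of the $R$-module structure. Here and below, statements about $U_j^*$ and $Z_j$ refer only to $j\leq k-1$.

We show by induction on $i=0,\dots,k$ that there is a number $s_i$ such that
\begin{enumerate}
\item[(a)] $L^{[i]}$ contains $t^{s_i}U_j$ and $t^{s_i}U_j^*$ whenever $\max(i,1)\leq j\leq k$;
\item[(b)] $L^{[i]}$ contains a power of $t$ from $Z_j$ whenever $i\leq j\leq k-1$.
\end{enumerate}
For $i=0$ take $s_0=0$. Assume that (a) and (b) hold for some $i<k$, and let $i+1\leq j\leq k$. By (b) there is an element $z=t^b$ in $Z_{j-1}\cap L^{[i]}$. Bracket the subspaces in (a) with $z$, $c$ times in succession. By $(**)$ this shows that $L^{[i+1]}$ contains $t^{s_i+bc}U_j$ and $t^{s_i+bc}U_j^*$. So (a) holds for $i+1$ with a suitable $s=s_{i+1}$.

Now let $i+1\leq j\leq k-1$, and choose $u\in U_j$ and $f\in U_j^*$ with $\langle f,u\rangle=1$. Choose $s'\geq s$ such that $r\nmid s+s'$. The subalgebra $L^{[i+1]}$ contains
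$$[t^sf,t^{s'}u]=(1-\zeta^{s+s'})\,t^{s+s'}\in Z_j,$$
and the coefficient is non-zero. So (b) holds for $i+1$.

Taking $i=j=k$ in (a), we obtain $L^{[k]}\supseteq t^{s_k}U_k\neq0$. This proves (4).
\end{proof}

\section{Proofs}

\begin{proof}[Proof of Theorem \ref{main}]
Let $m=m(p,k)$ be as defined above, and put $r=|A:B|$. Choose a finite field $F$ of characteristic $p$ containing a primitive $|A|$th root of unity. Since $B$ is abelian of exponent greater than $m$, it has a character $B\to F^\times$ of order greater than $m$. Extend this to a character $\chi$ of $A$. Let $\psi\colon A\to F^\times$ be a character with kernel $B$, so that $\psi$ has order $r$.

Let $L$ be the Lie algebra of Proposition \ref{tower} for these $F$, $r$ and $k$, and fix $c\geq1$. The commutator $\theta=\theta_{c,k}$ is multilinear, so it has a non-zero value at some tuple of homogeneous elements of $L$. Let $b$ be the degree of this value. The homogeneous elements of degree greater than $b$ span an ideal, and we let $M$ be the quotient of $L$ by that ideal. Then $M$ is a finite-dimensional graded Lie algebra. It inherits properties (2) and (3) of Proposition \ref{tower}, and $\theta$ has a non-zero value in $M$.

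Let $a\in A$ act on the component of $M$ of weight $i$ and degree $j$ as the scalar
$$\chi(a)^i\psi(a)^j.$$
This defines an action of $A$ by automorphisms of $M$. The subgroup $B$ acts on that component by the restriction of $\chi^i$. Since $|i|\leq m$, the restriction is trivial only for $i=0$. Therefore $C_M(B)$ is the subalgebra of elements of weight $0$, which is abelian. On this subalgebra $A$ acts by characters $\psi^j$ with $r\nmid j$, all of which are non-trivial. Hence $C_M(A)=0$.

Put $N=(c+1)^k$ and $G=G_N(M)$. The group $A$ acts on $G$ by Lemma \ref{group}(3). By Lemma \ref{transfer}(3), we have $C_G(A)=1$ and $C_G(B)$ is abelian. By Lemma \ref{transfer}(1),(2), the group $G$ satisfies assertion (2) of the theorem.

Suppose that $G=K_0\geq K_1\geq\dots\geq K_k=1$ is a normal series whose factors are nilpotent of class at most $c$. By induction on $i$, all values of $\theta_{c,i}$ in $G$ lie in $K_i$. Thus $\theta$ is a law of $G$, contrary to Lemma \ref{transfer}(4). This proves assertion (3).

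It remains to make the action faithful. Let $V$ be the direct sum of the one-dimensional $FA$-modules afforded by all non-trivial characters of $A$. Then $V$ is an elementary abelian $p$-group on which $A$ acts faithfully and without non-trivial fixed points. The group $G\times V$ still has properties (1)--(3), and $A$ acts on it faithfully.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pro}]
Any subgroup of order $q$ in $A$ can serve as $B$. For each $c\geq1$ let $G_c$ be the group given by Theorem \ref{main}, and let $G$ be the Cartesian product of the groups $G_c$. This is a pro-$p$ group on which $A$ acts coordinatewise, and $C_G(A)=1$. It has derived length at most $2k$ and exponent dividing $p^{2k}$. It also has a closed normal series of length $k+1$ with factors of class at most two.

Suppose that $G$ has a normal series of length $k$ with nilpotent factors, and let $c\geq1$ bound their classes. The image of this series in $G_c$ contradicts Theorem \ref{main}(3). So the nilpotent length of $G$ is $k+1$.

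Finally, let $a\in A^\#$. The group $A/\langle a\rangle$ has prime order $q$ and acts fixed-point-freely on each $C_{G_c}(a)$. By Higman's theorem \cite{higman}, the class of a finite nilpotent group with such an action is bounded in terms of $q$ alone. Therefore $C_G(a)$ is nilpotent.
\end{proof}

\begin{proof}[Proof of Theorem \ref{int}]
Let $F$ be a finite field of characteristic $2$ containing a primitive $q$th root of unity $\omega$. Let $V$ be the free module with basis $v,w$ over $F[t]/(t^{c+2})$. Let $Q$ be the Lie algebra with basis $u,f,z$ in which $[f,u]=z$ and $z$ is central. Make $Q$ act on $V$ by the $F[t]$-linear maps given by
$$uv=w,\quad uw=0,\qquad fv=0,\quad fw=tv,\qquad zv=tv,\quad zw=tw.$$
This is a representation, since $fu-uf$ sends $v$ to $tv$ and $w$ to $-tw=tw$. The Lie algebra $M=Q\ltimes V$, with $V$ abelian, has derived length at most three. It is graded by assigning the bidegrees
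$$u:(1,0),\quad f:(-1,1),\quad z:(0,1),\quad t^jv:(1,j),\quad t^jw:(2,j).$$

Write $A=\langle\alpha\rangle\times\langle\beta\rangle$. Let $\alpha$ and $\beta$ act on the component of bidegree $(i,j)$ as $\omega^i$ and $\omega^j$, respectively. The action is faithful. Since $q$ is odd, none of the listed bidegrees is congruent to $(0,0)$ modulo $q$, and so $C_M(A)=0$. By Lemmas \ref{group} and \ref{transfer}, the $2$-group $G=G_{2c+3}(M)$ has derived length at most three, and $A$ acts on it faithfully and fixed-point-freely. Each subgroup $[G,a]$ is normal in $G$, and hence so is
$$D=\bigcap_{a\in A^\#}[G,a].$$

Let $a\in A^\#$, and suppose that $x\in M$ satisfies $x^a=\lambda x$ with $\lambda\neq1$. Putting $y=(\lambda-1)^{-1}x$, we have $e_S(x)=e_S(y)^{-1}e_S(y)^a\in[G,a]$ for every $S$. This observation applies to $z$ if $a\notin\langle\alpha\rangle$, and to $u$ if $a\in\langle\alpha\rangle$. In the latter case normality gives
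$$e_{\{i,j\}}(z)=[e_{\{i\}}(f),e_{\{j\}}(u)]\in[G,a]\qquad(i\neq j).$$
It follows that $e_S(z)\in D$ for every two-element set $S$. By normality again,
$$e_{\{1,2,3\}}(tv)=[e_{\{1,2\}}(z),e_{\{3\}}(v)]\in D.$$

Partition $\{4,\dots,2c+3\}$ into two-element sets $T_1,\dots,T_c$. Then
$$[e_{\{1,2,3\}}(tv),e_{T_1}(z),\dots,e_{T_c}(z)]=e_{\{1,\dots,2c+3\}}(t^{c+1}v)\neq1.$$
The left-hand side is a commutator of $c+1$ elements of $D$. Hence the class of $D$ is greater than $c$.
\end{proof}

\end{document}
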